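\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PU}{\operatorname{PU}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\title{Second-Order Distance, Fluctuation Exponent, and Critical Height\\
in One-Step-Cliff Nielsen Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D=2^n$, and give $\PU(D)$ the Nielsen metric with coefficient one on Pauli
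weights one and two and coefficient $Q$ on all other weights. Put
$\omega=\sqrt{\log D\log n}$. For $Q=D^2$ we prove that the Haar-typical
distance from the identity and the diameter both have the form
\[
 \frac{\pi}{\sqrt3}D-D^{1/3}\exp\Bigl\{\frac{2\omega}{3\sqrt3}+O(\sqrt n)\Bigr\},
\]
and that the standard deviation of the distance is $D^{-1/3+o(1)}$. The
first-order law $(\pi/\sqrt3)\sqrt Q$ holds up to the critical height
$Q=D^4e^{-2\omega+O(\sqrt n)}$ and fails beyond it. Below this height we find
the exact large-deviation rate of every ball of radius $x\sqrt Q$. The
infinite-cliff diameter is $4^ne^{-\omega+O(\sqrt n)}$, which is smaller than
the maximal gate count by more than any power of $n$.

The distance is an infimal convolution of a sub-Riemannian and a bi-invariant
distance. We cover sub-Riemannian balls by a multiscale encoding of Magnus
logarithms, and we give a multiscale synthesis procedure that matches this bound.
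\end{abstract}

\section{Introduction}\label{sec:intro}

In Nielsen's geometry the complexity of a unitary is the length of a shortest
path to it, in a right-invariant metric that penalizes many-body Hamiltonians
\cite{NDGD}. The one-step-cliff metric on $n$ qubits charges one for Pauli
directions of weight at most two and $\sqrt Q$ for the others. Write $d_Q(U)$
for the distance from the identity in $\PU(D)$, where $D=2^n$. Fang
\cite{Fang1} proved that a Haar-random $U$ satisfies
\[
 d_{D^2}(U)=\frac{\pi}{\sqrt3}D+O\bigl(D^{7/8}(\log D)^{1/2}\bigr)
\]
with high probability. He asked for the fluctuation scale inside this window,
for the exact rate function of small balls, and for an extension to other heights.

We address all three questions. The leading term is the length of a path that
makes no use of the cheap directions. A better path runs a cheap evolution of
length $L$ at the same time. This adds about $L^2$ to the squared length. In
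return one may choose among $e^{L D^{o(1)}}$ essentially different starting
points for the expensive motion, and the best of them saves about $Q\sqrt L/D$.
At $Q=D^2$ the balance is $L\approx D^{2/3}$, and the distance drops by about
$D^{1/3}$. Optimizing over so many choices also suppresses the fluctuations,
which have size $D^{-1/3+o(1)}$. By contrast, the logarithmic path has
fluctuations of order one \cite[Appendix~A]{Fang1}.

We also determine the leading subexponential correction. Cheap paths carry
about $\exp\sqrt{\frac12\log L\log n}$ usable parameters per unit length. This
count fixes the second-order term, the critical height and the infinite-cliff
diameter, each up to a factor $e^{O(\sqrt n)}$.

\subsection*{Relation to prior work}

Brown \cite{BrownBG} obtained the lower bound $\min\{\sqrt Q,D\}$ up to
subexponential factors. In a second paper, Fang \cite{Fang2} proved the
$\pi/\sqrt3$ law for $n^2\ll Q\ll D^{8/3}n^{-8/3}$, and the deterministic bound
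$d_Q\le\pi\sqrt{Q/3}$ by averaging over a phase. At $Q=D^2$ his window is the
one above. Liu and Zheng \cite{LZ} then showed that the diameter and the typical
distance are $\min\{\sqrt Q,D^2\}D^{o(1)}$ for $Q$ a power of $D$ or $Q=\infty$.
They work on $U(D)$ with a cheap central direction, which changes distances by
at most $\pi$. Their upper bound at $Q=\infty$ is $O(n4^n)$ and comes from gate
synthesis.

Liu and Zheng project a path onto the cheap directions, as in
\cite{NDGD,BrownPoly}, and cover the resulting endpoints by a truncated Dyson
expansion. Our lower bounds on $d_Q$ follow the same plan. We replace the
projection by an exact formula, of the kind familiar from Cheeger deformations
\cite{Cheeger}, and the covering by one with the optimal subexponential factor.
Our upper bounds need paths that are much shorter than circuits. The maximal
exact gate count is $\Omega(4^n)$ \cite{Knill}, so Theorem~\ref{thm:critical}
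rules out any bound on gate count of the form $n^{O(1)}(1+d_\infty)$.

Several tools come from elsewhere. Randomized products are due to Campbell
\cite{Campbell}; see also \cite{CHKT}. Short pulse sequences for a single
small-angle Pauli rotation appear in \cite{CBC}. The variance upper bound uses
the spectral gap theorem of Baer and Haah \cite{BH}. The rate function is
computed from the Hiai--Petz theorem \cite{HP}, using the Buyarov--Rakhmanov
representation of equilibrium measures \cite{BR}.

\subsection*{Outline of the proof}

Section~\ref{sec:formulas} reduces $d_Q$ to an optimization over sub-Riemannian
balls. Section~\ref{sec:cover} covers these balls. On a time interval of length
$2^{-j}$ we record only the low-weight part of the logarithm of the propagator,
with a weight cutoff that decreases linearly in $j$.
Section~\ref{sec:synthesis} reverses this scheme. Nested loops of geometrically
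decreasing size implement many small rotations for little more than the price
of one. In both sections, randomization makes errors add in mean square.

Section~\ref{sec:threshold} combines these bounds with estimates for the
circular unitary ensemble (CUE). Section~\ref{sec:fluct} bounds the variance
from above by a Poincar\'e inequality and from below by a Laplacian estimate.
Section~\ref{sec:rate} computes the rate function and lists what remains open.

\section{Model and main results}\label{sec:model}

Put $\tr=D^{-1}\Tr$ and $\|X\|_0^2=\tr X^*X$. The letter $P$ denotes a
nonidentity Pauli string, and $|P|$ is its weight. Let $\cL$ be the real span
of the strings of weights one and two, and let $\Pi$ be the orthogonal
projection onto $\cL$. A path $\dot g=iHg$ in $\PU(D)$, with $H$ traceless and
Hermitian, has speed $\|H\|_Q$, where
\[
 \|H\|_Q^2=\|\Pi H\|_0^2+Q\|H-\Pi H\|_0^2,\qquad 1\le Q<\infty .
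\]
For $Q=\infty$ only \emph{horizontal} paths, those with $H\in\cL$, are allowed.
For $U\in U(D)$, let $d_Q(U)$ be the distance from $[I]$ to $[U]$. Set
\[
 x_\star=\frac{\pi}{\sqrt3},\qquad \omega=\sqrt{\log D\log n},\qquad
 Q_*=D^4e^{-2\omega}.
\]
Thus $\sqrt n=o(\omega)$ and $e^{\omega}=D^{o(1)}$. In all statements $n$ is
sufficiently large, $c,C>0$ are absolute constants, and $\Prob$ refers to a
Haar-distributed $U$.

\begin{theorem}[Sharp second-order distance]\label{thm:main}
Let $Q=D^2$ and $a_D=D^{1/3}\exp\{2\omega/(3\sqrt3)\}$. Every $U$ satisfies
\[
 x_\star D-d_Q(U)\ge a_De^{-C\sqrt n},
\]
while
\begin{equation}\label{eq:main-tail}
 \Prob\{x_\star D-d_Q(U)\ge t\}\le e^{-ct^2}
 \qquad\text{for all }t\ge a_De^{C\sqrt n}.
\end{equation}
The standard deviation of $d_Q(U)$ is $D^{-1/3}e^{O(\omega)}=D^{-1/3+o(1)}$.
\end{theorem}

Taking $t$ of order $D^{7/8}n^{1/2}$ in \eqref{eq:main-tail} recovers
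\cite[Theorem~2.1]{Fang1}. For the remaining statements, fix a sufficiently
large absolute constant $C_0$ and put $Q_-=Q_*e^{-C_0\sqrt n}$.

\begin{theorem}[Critical height]\label{thm:critical}
With probability at least $1-\exp(-e^{\sqrt n})$,
\begin{align*}
 x_\star^2-e^{-\sqrt n}&\le d_Q(U)^2/Q\le x_\star^2
 &&\text{for all }1\le Q\le Q_-,\\
 D^2e^{-\omega-C\sqrt n}&\le d_Q(U)\le D^2e^{-\omega+C\sqrt n}
 &&\text{for all }Q_-\le Q\le\infty .
\end{align*}
Both upper bounds hold for every $U$. In particular,
$\diam(\PU(D),d_\infty)=4^ne^{-\omega+O(\sqrt n)}$.
\end{theorem}

For $L\ge1$ and $Q\ge D$, define
\[
 \Lambda(L)=\exp\sqrt{\tfrac12\log L\log n},\qquad K(L)=L\Lambda(L),\qquad
 L_Q=(Q/D)^{2/3},\qquad \ell=L_Q\Lambda(L_Q)^{1/3}.
\]
Note that $\Lambda(D^2)=e^\omega$.

\begin{theorem}[General height]\label{thm:general}
Let $De^{C_0\sqrt n}\le Q\le Q_-$. With probability at least
$1-\exp(-e^{\sqrt n})$,
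\begin{equation}\label{eq:second-order}
 e^{-C\sqrt n}\frac{\ell^2}{\sqrt Q}\le x_\star\sqrt Q-d_Q(U)
 \le e^{C\sqrt n}\frac{\ell^2}{\sqrt Q},
\end{equation}
and the left inequality holds for every $U$. Moreover,
\begin{equation}\label{eq:fluct}
 \Var d_Q(U)\le e^{C\sqrt n}\frac{\ell^2}{Q},\qquad
 \sup_{y}\Prob\Bigl\{y<d_Q(U)<y+e^{-5\omega}\frac{\ell}{\sqrt Q}\Bigr\}=o(1).
\end{equation}
Hence the standard deviation of $d_Q(U)$ is $(Q/D^4)^{1/6}e^{O(\omega)}$.
\end{theorem}

\begin{theorem}[Exact rate function]\label{thm:rate}
Fix $0<x<x_\star$, and let $s>0$ be the unique solution of
\begin{equation}\label{eq:xs}
 x^2=2\int_0^s\Bigl(1-\frac vs\Bigr)\frac{v\,dv}{e^v-1}.
\end{equation}
Uniformly for $1\le Q\le Q_-$,
\begin{equation}\label{eq:Is}
 \lim_{n\to\infty}-\frac1{D^2}\log\Prob\{d_Q(U)<x\sqrt Q\}
 =I(x):=-\frac1{s^2}\int_0^su\log(1-e^{-u})\,du .
\end{equation}
\end{theorem}

As $s\to\infty$ one has $x_\star^2-x^2\sim4\zeta(3)/s$ and
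$I(x)\sim\zeta(3)/s^2$. This agrees with the near-threshold coefficient
$1/(16\zeta(3))$ of \cite{Fang1}.

\subsection*{Conventions}

The distance $d_1$ is bi-invariant. As $Q$ increases, $d_Q$ increases and
$d_Q/\sqrt Q$ decreases. Right invariance gives $d_Q(UV)\le d_Q(U)+d_Q(V)$ and
$d_Q(U^*)=d_Q(U)$. By the Chow--Rashevskii theorem, $d_\infty$ is finite and
continuous \cite{Montgomery}. We write
\[
 \cB(L)=\{V\in U(D):d_\infty(V)\le L\};
\]
this set is invariant under phases. A two-qubit gate lies in $\cB(\pi)$. Hence
every rotation $e^{i\theta P}$ lies in $\cB(Cn)$, and every Clifford unitary
lies in $\cB(Cn^2)$ \cite{AG}. The Clifford group is a unitary $2$-design and
permutes the strings $P$ transitively, up to sign \cite{DCEL}.

We often use the estimate
\begin{equation}\label{eq:slow}
 \Bigl|\log\frac{\Lambda(L)}{\Lambda(L')}\Bigr|
 \le\sqrt{\tfrac12|\log(L/L')|\log n}\le\tfrac12|\log(L/L')|+\log n .
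\end{equation}
The middle term is $o(\sqrt n)$ when $|\log(L/L')|=O(\omega)$. The constants in
the lemmas and propositions do not depend on $C_0$.

\section{Distance formulas and randomized products}\label{sec:formulas}

\begin{lemma}\label{lem:infconv}
Let $2\le Q<\infty$ and $\beta=Q/(Q-1)\in(1,2]$. Then
\begin{equation}\label{eq:infconv}
 d_Q(U)^2=\min_{V\in U(D)}\bigl\{\beta d_\infty(V)^2+Qd_1(V^*U)^2\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\beta^{-1}+Q^{-1}=1$,
\[
 \|H\|_Q^2=\min_{A\in\cL}\bigl\{\beta\|A\|_0^2+Q\|H-A\|_0^2\bigr\},
\]
with the minimum at $A=\beta^{-1}\Pi H$. A squared distance is the infimum of
the energies of paths on $[0,1]$. If $v$ is horizontal with Hamiltonian $A$ and
$w$ has Hamiltonian $A'$, then $vw$ has Hamiltonian $A+vA'v^*$. This proves
that the left side of \eqref{eq:infconv} is at most the right side. Conversely,
given a path $g$ with Hamiltonian $H$, solve $\dot v=i\beta^{-1}(\Pi H)v$ with
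$v(0)=I$, and put $w=v^*g$. The energy of $g$ is $\beta$ times the energy of
$v$ plus $Q$ times the bi-invariant energy of $w$. The minimum is attained by
compactness.
\end{proof}

For $|\theta|\le\pi$ put
\begin{equation}\label{eq:fourier}
 \vartheta(e^{i\theta})=\theta^2
 =x_\star^2+4\sum_{k\ge1}\frac{(-1)^k}{k^2}\cos k\theta,
 \qquad m_2(W)=\tr\vartheta(W).
\end{equation}
The $d_1$-geodesics from the identity are one-parameter subgroups, and removing
the trace of a matrix decreases its norm. Therefore
\begin{equation}\label{eq:d1}
 d_1(W)^2=\min\{\|\Theta\|_0^2:\Theta=\Theta^*,\ [e^{i\Theta}]=[W]\}
 =\min_\phi m_2(e^{i\phi}W).
\end{equation}
In particular $d_1(V^*U)\le\frac\pi2\|U-V\|_0$. Define the \emph{deficit}
$\delta(W)=x_\star^2-d_1(W)^2$. The next lemma is a weighted form of the phase
average in \cite{Fang2}.

\begin{lemma}\label{lem:phase}
Every $W\in U(D)$ satisfies $\delta(W)\ge2|\tr W|$. In particular
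$d_Q\le x_\star\sqrt Q$.
\end{lemma}

\begin{proof}
Choose the phase of $W$ so that $\tr W\ge0$. By \eqref{eq:fourier}, the average
of $m_2(e^{i\phi}W)$ against the probability measure
$(1+\cos\phi)\,d\phi/2\pi$ is $x_\star^2-2\tr W$. Now use \eqref{eq:d1}.
\end{proof}

\begin{lemma}\label{lem:random}
Let $\widetilde A_1,\dots,\widetilde A_R$ be independent, bounded, random
Hermitian matrices with means $A_1,\dots,A_R$. Put
$\widetilde V=\prod_je^{i\widetilde A_j}$ and $V=\prod_je^{iA_j}$, in the same
order. Then
\[
 \E\|\widetilde V-V\|_0^2\le\sum_j\E\|\widetilde A_j-A_j\|_0^2 .
\]
\end{lemma}

\begin{proof}
Write $\|X\|_{\tr}=\tr|X|$. Duhamel's formula and H\"older's inequality give
$\|\partial_t^2e^{i(A+tX)}\|_{\tr}\le\|X\|_0^2$ for Hermitian $A$ and $X$. The
linear term in Taylor's formula has mean zero, so
\[
 \|\E e^{i\widetilde A_j}-e^{iA_j}\|_{\tr}
 \le\tfrac12\E\|\widetilde A_j-A_j\|_0^2 .
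\]
All these factors are contractions. By independence and telescoping,
$\|\E\widetilde V-V\|_{\tr}$ is at most the sum of the right sides. Finally,
$\E\|\widetilde V-V\|_0^2=2\Re\tr V^*(V-\E\widetilde V)$.
\end{proof}

\section{Covering estimates for horizontal balls}\label{sec:cover}

\subsection{A multiscale encoding}

For $X=i\sum_Px_PP\in\mathfrak{su}(D)$ and $\lambda\ge1$, put
\[
 |X|_\lambda=2\sum_P|x_P|\lambda^{|P|-1}.
\]
Anticommuting strings overlap, so their product has weight at most
$|P|+|P'|-1$. It follows that $|[X,Y]|_\lambda\le|X|_\lambda|Y|_\lambda$.

There is an absolute $c_0\in(0,\frac12]$ with the following two properties for
every norm satisfying this bracket inequality; see \cite{BCOR} for the series
involved. First, if $\dot g=ug$, $g(0)=I$ and $\int|u|\le c_0$, then
$|\log g|\le2c_0$. This follows from the equation
$\dot\Omega=\ad_\Omega(e^{\ad_\Omega}-1)^{-1}u$ for $\Omega=\log g$. Second,
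$(X,Y)\mapsto\log(e^Xe^Y)$ is Lipschitz, with an absolute constant, on
$|X|,|Y|\le2c_0$. This follows from the norm convergence of the
Baker--Campbell--Hausdorff series. Since $|\cdot|_\lambda$ dominates the
operator norm, all these logarithms are principal and do not depend on $\lambda$.

Call a control $u:[0,1]\to i\cL$ \emph{short} if $|u(t)|_1\le c_0$ for all $t$.
Then $|u(t)|_\lambda\le c_0\lambda$. For an interval $T\subseteq[0,1]$, let
$\Omega_T$ be the logarithm of the propagator over $T$.

\begin{lemma}\label{lem:encode}
Let $0\le a\le10n$. There is a set $\cN_0\subset\mathfrak{su}(D)$ with
\[
 \log|\cN_0|\le\exp\{\sqrt{a\log n}+C\sqrt n\}
\]
such that, for every short control, $\Omega_{[0,1]}$ is within $e^{-a}$ of
$\cN_0$ in the norm $|\cdot|_1$.
\end{lemma}

\begin{proof}
Let $J\le n$ be a positive integer, and put
\[
 k_j=\Bigl\lfloor\frac{(J-j)\log4}{\log n}\Bigr\rfloor\quad(1\le j\le J),
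 \qquad \tau=e^{-n^3}.
\]
If $T$ is dyadic of length $2^{-j}$, then $|\Omega_T|_{2^j}\le2c_0\le1$. The
\emph{record} of a control lists, for $1\le j\le J$ and each such $T$, the
coefficients of $\Omega_T$ of weight at most $k_j$, rounded down to multiples
of $\tau$. The number of strings of weight at most $k$ is at most
\[
 \sum_{w\le k}\binom nw3^w\le n^{k/2}(1+3n^{-1/2})^n\le n^{k/2}e^{3\sqrt n}.
\]
Since $n^{k_j/2}\le2^{J-j}$, a record has at most $J2^Je^{3\sqrt n}$ entries.
Each entry takes at most $3/\tau$ values.

Suppose that two controls have the same record. Let $e_j$ be the maximum of
$|\Omega_T-\Omega_T'|_{2^j}$ over dyadic $T$ of length $2^{-j}$. For such $T$
and $j\ge1$, separate the weights at most $k_j$ from the others. Halving
$\lambda$ shrinks each of the latter terms by at least $2^{k_j}$, so
\[
 |\Omega_T-\Omega_T'|_{2^{j-1}}\le\tau'+2^{-k_j}e_j,
 \qquad \tau'=2\cdot4^n2^{Jn}\tau .
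\]
Apply the Lipschitz bound for $\log(e^Xe^Y)$, in the norm $|\cdot|_{2^{j-1}}$,
to the two halves of an interval of length $2^{1-j}$. This gives
$e_{j-1}\le C(\tau'+2^{-k_j}e_j)$. As $e_J\le2$,
\[
 e_0\le2C^J2^{-\sum_jk_j}+JC^J\tau'
 \le\exp\Bigl\{-\frac{(J\log2)^2}{\log n}+C'J\Bigr\}+e^{-n^3/2}.
\]
Take the least $J$ with $J\log2\ge\sqrt{a\log n}+C''\log n$, for a large
absolute $C''$. Then $J\le n$ and $e_0\le e^{-a}$. Choose one control for each
record that occurs, and let $\cN_0$ consist of their logarithms $\Omega_{[0,1]}$.
\end{proof}

\subsection{Long paths}

\begin{proposition}\label{prop:cover}
Let $1\le L\le D^3$ and $D^{-2}\le\eta\le1$. There is a set $\cN\subset U(D)$
such that every point of $\cB(L)$ is within $\eta$ of $\cN$ in $\|\cdot\|_0$, and
\begin{equation}\label{eq:cover}
 \log|\cN|\le L\exp\Bigl\{\sqrt{\log(\sqrt L/\eta)\log n}+C\sqrt n\Bigr\}.
\end{equation}
\end{proposition}

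\begin{proof}
Since $\dim\cL=O(n^2)$, we have $|iH|_1\le Cn\|H\|_0$ on $\cL$. Up to a phase,
each $V\in\cB(L)$ is therefore a product $\prod_{j\le R}e^{\Omega_j}$ of
$R=\lceil CnL\rceil$ propagators of short controls. Apply
Lemma~\ref{lem:encode} with $e^{-a}=\epsilon:=\eta/(2\sqrt R)$, and write
\[
 \Omega_j=\Omega_j^0+i\sum_Pr_{j,P}P,\qquad \Omega_j^0\in\cN_0,\qquad
 \sum_P|r_{j,P}|\le\epsilon .
\]
Independently for each $j$, replace the sum by
$\epsilon\operatorname{sgn}(r_{j,P})P$ with probability $|r_{j,P}|/\epsilon$,
and by zero with the remaining probability. This preserves the mean and has
variance at most $\epsilon^2$. By Lemma~\ref{lem:random}, some outcome changes
the product by at most $\epsilon\sqrt R=\eta/2$.

There are at most $(2D^2|\cN_0|)^R$ possible products, and $C/\eta$ phases
suffice. Since $a=\log(\sqrt L/\eta)+O(\log n)$, this proves \eqref{eq:cover}.
\end{proof}

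\section{Synthesis of horizontal paths}\label{sec:synthesis}

\subsection{Blocks of small rotations}

Put $m=\lfloor\sqrt n\rfloor$, and let $k$ be the largest multiple of four with
$(2m)^{k^2/2}\le De^{-6\omega}$. Then
$k=\sqrt{2(\log D-6\omega)/\log(2m)}-O(1)$, and therefore
\begin{equation}\label{eq:block-size}
 km<n,\qquad (2m)^k\le e^{2\omega},\qquad
 e^{\omega-\sqrt n}\le m^k\le e^{\omega}.
\end{equation}
Choose $k$ disjoint groups of $m$ qubits, none containing qubit $1$. The
\emph{block} is the set of $m^k$ strings $X_1Z_{i_1}\cdots Z_{i_k}$ with $i_l$
in the $l$th group.

\begin{lemma}\label{lem:block}
Let $H=\sum h_PP$ be supported on the block, with $|h_P|\le e^\omega/D$. Some
$V\in\cB(e^{2\sqrt n})$ satisfies $\|V-e^{iH}\|_0\le D^{-3}\|H\|_0$.
\end{lemma}

\begin{proof}
Put $s_l=(2m)^{-l}$. For a label $t=(t_1,\dots,t_k)$, where
$t_l=(i_l,\varepsilon_l)$ and $\varepsilon_l=\pm1$, define
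\[
 W_t=\prod_{l=1}^k\exp\bigl(\tfrac i2\varepsilon_ls_lZ_1Z_{i_l}\bigr).
\]
Conjugation by $W_t$ multiplies the operator $|0\rangle\langle1|$ on qubit $1$
by $\prod_l(\cos s_l+i\varepsilon_lZ_{i_l}\sin s_l)$. Averaging over the signs,
using $4\mid k$, and adding the adjoint, we obtain
\[
 2^{-k}\sum_{\varepsilon}\varepsilon_1\cdots\varepsilon_k\,W_tX_1W_t^*
 =X_1\prod_lZ_{i_l}\sin s_l .
\]
Thus $H=\sum_t\alpha_tW_tX_1W_t^*$ with real coefficients satisfying
\begin{equation}\label{eq:mass}
 \sum_t|\alpha_t|\le m^k2^k(2m)^{k(k+1)/2}\max|h_P|
 \le De^{-3\omega}\max|h_P|\le e^{-2\omega}.
\end{equation}

A \emph{sweep} is a product $\prod_tW_te^{i\gamma\alpha_tX_1}W_t^*$ with
$|\gamma|\le1$, taken in lexicographic order or its reverse. In this order
$t_l$ changes at most $(2m)^l-1$ times. The factors of the $W_t$ commute, so
each such change costs length at most $s_l$. The first and last conjugations
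together cost a further $\sum_ls_l$. Hence every sweep lies in $\cB(k+1)$.

Let $V$ be Suzuki's product formula of order $2p$ for this decomposition of
$H$, with $p=\lceil\sqrt n\rceil$ \cite{Suzuki}. It is a product of
$2\cdot5^{p-1}$ sweeps, and its Taylor series in the $\alpha_t$ agrees with
that of $e^{iH}$ through degree $2p$. Thus
$d_\infty(V)\le5^p(k+1)\le e^{2\sqrt n}$. Put $y=5^p\sum|\alpha_t|$. By
\eqref{eq:mass}, $y\le e^{-\omega}$ and $y\le D\|H\|_0$. Both Taylor remainders
have operator norm at most $\sum_{j>2p}y^j/j!\le y^{2p+1}$. The error is
therefore at most $2e^{-2p\omega}D\|H\|_0$, and $p\omega/\log D\to\infty$.
\end{proof}

\subsection{The infinite-cliff diameter}

The next lemma removes the last error in an approximation.

\begin{lemma}\label{lem:holder}
If $d_1(W)\le1$, then $d_\infty(W)\le C^nd_1(W)^{1/n}$.
\end{lemma}

\begin{proof}
Fix $0<s\le\pi/2$. We claim that $d_\infty(e^{i\theta P})\le4^{w}s$ whenever
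$|P|=w$, $|\theta|\le\pi/2$ and $|\sin\theta|\le\sin^ws$. This is clear for
$w\le2$. For $w\ge3$ write $P=\pm iAB$, where $A$ and $B$ are anticommuting
strings of weights $2$ and $w-1$. Choose $|t|\le\pi/2$ with
$\sin t\sin s=\sin\theta$. With a suitable sign,
\[
 G:=e^{\pm isA/2}e^{itB}e^{\mp isA/2}=\cos t+iB\sin t\cos s+iP\sin\theta .
\]
Put $t'=-\frac12\arg(\cos t+i\sin t\cos s)$, so that $|t'|\le|t|$. Since $P$
anticommutes with $B$, we have $e^{it'B}Ge^{it'B}=e^{i\theta P}$. By induction
the length is at most $s+3\cdot4^{w-1}s$, which proves the claim. Consequently
$d_\infty(e^{i\theta P})\le2\cdot4^n|\theta|^{1/n}$ for $|\theta|\le1$.

Write $[W]=[e^{iH}]$ with $H=\sum h_PP$ and $\|H\|_0=\rho:=d_1(W)$. Apply
Lemma~\ref{lem:random} to $16(D^2-1)$ independent copies of $h_PP/16$, with $P$
uniform. Some product $V$ of these rotations has $\|V-e^{iH}\|_0\le\rho/4$. Thus
$d_1(V^*W)\le\rho/2$ and $d_\infty(V)\le C^n\rho^{1/n}$. Iterate, sum the
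geometric series, and use the continuity of $d_\infty$.
\end{proof}

\begin{proposition}\label{prop:diam}
Every $U$ satisfies $d_\infty(U)\le D^2e^{-\omega+C\sqrt n}$.
\end{proposition}

\begin{proof}
Write $[U]=[e^{iH}]$ with $H=\sum h_PP$ and $\|H\|_0=\rho:=d_1(U)\le2$. Put
$J=(D^2-1)/m^k$. Split $H=H'+H''$, where $H''$ contains the terms with
$|h_P|>e^\omega/D$. Their number $q$ satisfies $q\le4D^2e^{-2\omega}\le J$.

For a Clifford unitary $S$, let $\Pi_S$ project onto the span of the conjugate
of the block by $S$. For uniform $S$, transitivity gives $\E\Pi_S=J^{-1}$ on
traceless matrices. Define $\widetilde H$ as follows. With probability one half
it is $2J\Pi_SH'$. Otherwise it is $2qh_PP$ for a uniformly chosen term of
$H''$, or zero if $q=0$. Then
\[
 \E\widetilde H=H,\qquad \E\|\widetilde H\|_0^2\le2J\rho^2 .
\]
Apply Lemma~\ref{lem:random} to $R=\lceil32J\rceil$ independent copies of
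$\widetilde H/R$. Some product of their exponentials is within $\rho/4$ of
$e^{iH}$.

Each factor is a Pauli rotation or a Clifford conjugate of an exponential to
which Lemma~\ref{lem:block} applies. Replace the latter by their
approximations. This adds an error at most $RD^{-3}\rho\le\rho/20$. By
\eqref{eq:block-size}, the resulting $V$ satisfies
\[
 d_1(V^*U)\le\rho/2,\qquad
 d_\infty(V)\le R(e^{2\sqrt n}+Cn^2)\le D^2e^{-\omega+4\sqrt n}.
\]
Repeat this step $n^3$ times. By Lemma~\ref{lem:holder}, the remaining factor
has $d_\infty\le1$.
\end{proof}

\subsection{Correlation with a prescribed unitary}

\begin{proposition}\label{prop:gain}
There is an absolute $C_1$ with the following property. If
$e^{C_1\sqrt n}\le L\le D^2e^{-\omega}$, then for every $U$ some $V\in\cB(L)$
satisfies
\[
 \delta(V^*U)\ge e^{-C_1\sqrt n}\sqrt{K(L)}/D .
\]
\end{proposition}

\begin{proof}
Let $r$ be the largest integer with $4^r\le K(L)e^{-C_2\sqrt n}$, for a large
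absolute $C_2$, and take $C_1=C_2+1$. Then $r\le n$, and $r\to\infty$ with $n$.
We have
\[
 \sqrt{r\log n}-\sqrt{r\log r}\le\sqrt{r\log(n/r)}\le\sqrt n .
\]
Proposition~\ref{prop:diam} on $r$ qubits and \eqref{eq:slow} therefore show
that every $V_0\in U(2^r)$ satisfies
\[
 d_\infty(V_0\otimes I)\le e^{C\sqrt n}4^r/\Lambda(4^r)\le L/2,
\]
if $C_2$ is large enough. Hence $S(V_0\otimes I)\in\cB(L)$ for every Clifford
unitary $S$.

Let $Y$ be the partial trace of $S^*U$ over the last $n-r$ qubits, and put
$d=2^r$. Choosing $V_0$ from the polar decomposition of $Y$ gives
\[
 \tr\bigl((V_0\otimes I)^*S^*U\bigr)=D^{-1}\Tr|Y| .
\]
For uniform $S$, the moments of $S^*U$ up to bidegree $(2,2)$ are those of a
Haar unitary. Thus $\E\Tr|Y|^2=d$. In the Weingarten formula for $\E\Tr|Y|^4$,
the two terms with equal row and column pairings each contribute
$d^3(D/d)^2/(D^2-1)$, and the other two are negative. So $\E\Tr|Y|^4\le3d$. By
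H\"older's inequality,
\[
 \E\Tr|Y|\ge\frac{(\E\Tr|Y|^2)^{3/2}}{(\E\Tr|Y|^4)^{1/2}}\ge\frac d{\sqrt3}.
\]
For some $S$, Lemma~\ref{lem:phase} now gives $\delta(V^*U)\ge2^r/D$ with
$V=S(V_0\otimes I)$.
\end{proof}

\section{CUE estimates and the distance threshold}\label{sec:threshold}

\subsection{Estimates uniform over a horizontal ball}

We use three standard facts. Let $g$ be a real Lipschitz function on the
circle, and put $v(g)=\sum_{k\ge1}k|\widehat g_k|^2$. If $g$ has mean zero,
then $\E e^{\Tr g(U)}\le e^{v(g)}$, because these Toeplitz determinants
increase with $D$ to their strong Szeg\H o limit \cite[Chapter~6]{Simon}. Hence
\begin{equation}\label{eq:szego}
 \Prob\{\Tr g(U)\ge D\widehat g_0+t\}\le e^{-t^2/(4v(g))}.
\end{equation}
Next, if $h:U(D)\to\mathbb R$ is $\lambda$-Lipschitz for $\|\cdot\|_0$, then
\cite{MM}
\begin{equation}\label{eq:conc}
 \Prob\{h(U)\ge\E h+t\}\le e^{-cD^2t^2/\lambda^2}.
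\end{equation}
Finally, the Hoffman--Wielandt inequality gives, for unitary $W,W'$,
\begin{equation}\label{eq:HW}
 |\tr g(W)-\tr g(W')|\le C\operatorname{Lip}(g)\|W-W'\|_0 .
\end{equation}

\begin{proposition}\label{prop:event}
There is a phase-invariant event $\cE$, with
$\Prob(\cE^c)\le\exp(-e^{\sqrt n})$, on which the following statements hold for
all $1\le L\le D^3$ and all $V\in\cB(L)$.
\begin{enumerate}
\item[(a)] $\delta(V^*U)\le e^{C\sqrt n}\sqrt{K(L)}/D$.
\item[(b)] Every closed arc of length $\alpha$ contains at most
$D\alpha/2\pi+e^{2\omega}\sqrt L$ eigenvalues of $V^*U$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:slow}, it suffices to treat the $3n+1$ powers of two in $[1,D^3]$,
with failure probability $O(\exp(-2e^{\sqrt n}))$ each and with
$\frac12e^{2\omega}$ in (b). Fix such an $L$ and put
$T=\lceil e^{2\omega}\rceil$. Proposition~\ref{prop:cover} gives a
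$T^{-2}$-net $\cN_1$ and a $D^{-2}$-net $\cN_2$ for $\cB(L)$ with
\[
 \log|\cN_1|\le h_1:=K(L)e^{C\sqrt n},\qquad \log|\cN_2|\le h_2:=Le^{3\omega}.
\]
We may assume $h_1,h_2\ge2e^{\sqrt n}$. Note that $h_2/T^2\le h_1$.

(a) Put $f=x_\star^2-\vartheta$. Since $\cB(L)$ is phase invariant,
\eqref{eq:d1} reduces the claim to a bound on $\Tr f(V^*U)$. Write $f=f_0+f_1$,
where $f_0$ contains the modes $k\le T$ in \eqref{eq:fourier}. Then
$v(f_0)\le5$ and $v(f_1)\le2T^{-2}$. Let $V_1\in\cN_1$ and $V_2\in\cN_2$
approximate $V$. By \eqref{eq:HW},
\[
 \Tr f(V^*U)\le\Tr f_0(V_1^*U)+\Tr f_1(V_2^*U)+R(U)+1,
\]
where $R(U)=\Tr f_0(V_2^*U)-\Tr f_0(V_1^*U)$. By \eqref{eq:szego} and a union
bound, the first two terms are at most $C\sqrt{h_1}$ and $C\sqrt{h_2}/T$,
outside an event of the allowed probability.

The function $R$ has mean zero. The derivative of
$\Tr(V_2^*U)^k-\Tr(V_1^*U)^k$ along $Ue^{itH}$ is
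\[
 ik\Tr\bigl[\bigl((V_2^*U)^k-(V_1^*U)^k\bigr)H\bigr].
\]
Its modulus is at most $k^2D\|V_1-V_2\|_0\|H\|_0$. Since
$\|V_1-V_2\|_0\le2T^{-2}$, summing over $k\le T$ shows that $R$ is
$CD/T$-Lipschitz. By \eqref{eq:conc} and a union bound over such pairs,
$R(U)\le C\sqrt{h_1+h_2}/T$ outside an event of the allowed probability. Thus
$\Tr f(V^*U)\le C\sqrt{h_1}$, as required.

(b) The claim is trivial for $\alpha>2\pi(1-4/D)$. Otherwise enlarge the arc so
that its endpoints lie on the grid of mesh $2\pi/D$. Let $g$ equal one on the
enlarged arc and decrease linearly to zero over the two adjacent cells. Then
\[
 D\widehat g_0\le\frac{D\alpha}{2\pi}+3,\qquad \operatorname{Lip}(g)\le D,\qquad
 |\widehat g_k|\le C\min\{k^{-1},Dk^{-2}\}.
\]
So $v(g)\le C\log D$. There are at most $D^2$ such functions. By
\eqref{eq:szego}, a union bound over them and over $\cN_2$, and \eqref{eq:HW},
we have $\Tr g(V^*U)\le D\alpha/2\pi+C\sqrt{h_2\log D}$ outside an event of the
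allowed probability. The last term is at most $\frac12e^{2\omega}\sqrt L$.
\end{proof}

\subsection{The optimal horizontal length}

Let $D\le Q\le Q_*$. By Lemma~\ref{lem:infconv},
\begin{equation}\label{eq:Gamma}
 \Gamma(U):=x_\star^2Q-d_Q(U)^2
 =\max_V\bigl\{Q\delta(V^*U)-\beta d_\infty(V)^2\bigr\}.
\end{equation}
Since $L_Q\le D^2$, the definition of $\ell$ gives
\begin{equation}\label{eq:ell}
 L_Q\le\ell\le L_Qe^{\omega/3},\qquad \ell^2/Q\le(Q/Q_*)^{1/3}.
\end{equation}
It also gives $(Q/D)\sqrt{K(\ell)}=\ell^2(\Lambda(\ell)/\Lambda(L_Q))^{1/2}$,
which is $\ell^2e^{o(\sqrt n)}$ by \eqref{eq:slow}. The last bound in
\eqref{eq:slow} then yields
\begin{equation}\label{eq:balance}
 \frac QD\sqrt{K(L)}\le e^{\sqrt n}\ell L\quad(L\ge\ell),\qquad
 \frac QD\sqrt{K(L)}\ge e^{-\sqrt n}\ell L\quad(1\le L\le\ell).
\end{equation}

\begin{proposition}\label{prop:optimizer}
Let $D\le Q\le Q_*$ and $U\in\cE$. Every maximizer $V$ in \eqref{eq:Gamma}
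satisfies
\[
 d_\infty(V)\le e^{C\sqrt n}\ell,\qquad
 \Gamma(U)\le Q\delta(V^*U)\le e^{C\sqrt n}\ell^2 .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:phase}, $\Gamma(U)\ge0$, so
$d_\infty(V)^2\le Q\delta(V^*U)\le x_\star^2Q$. Hence
$L=\max\{\ell,d_\infty(V)\}$ lies in $[1,D^3]$.
Proposition~\ref{prop:event}(a) and \eqref{eq:balance} give
\[
 d_\infty(V)^2\le Q\delta(V^*U)\le e^{C\sqrt n}\ell L .
\]
This forces $L\le e^{C\sqrt n}\ell$, and both bounds follow.
\end{proof}

By \eqref{eq:ell}, if $C_0$ is large enough, then every such maximizer satisfies
\begin{equation}\label{eq:small-deficit}
 \Gamma(U)/Q\le\delta(V^*U)\le e^{-\sqrt n}
 \qquad(U\in\cE,\ D\le Q\le Q_-).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
The upper bounds are Lemma~\ref{lem:phase} and Proposition~\ref{prop:diam}. On
$\cE$, \eqref{eq:small-deficit} gives
$d_{Q_-}(U)^2/Q_-\ge x_\star^2-e^{-\sqrt n}$. The first lower bound follows
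because $d_Q/\sqrt Q$ decreases with $Q$. The second follows because $d_Q$
increases with $Q$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:second-order}]
Take $L=\ell e^{-(C_1+2)\sqrt n}$. By \eqref{eq:ell}, this is in the range of
Proposition~\ref{prop:gain} if $C_0$ is large enough. Together with
\eqref{eq:Gamma} and \eqref{eq:balance}, that proposition gives
\[
 \Gamma(U)\ge e^{-(C_1+1)\sqrt n}\ell L-2L^2\ge L^2
\]
for every $U$. On $\cE$, Proposition~\ref{prop:optimizer} gives the upper bound
for $\Gamma(U)$. Divide both bounds by $x_\star\sqrt Q+d_Q(U)$, which lies
between $x_\star\sqrt Q$ and $2x_\star\sqrt Q$.
\end{proof}

\section{Fluctuations of the distance}\label{sec:fluct}

In this section $D\le Q\le Q_-$ and $F=d_Q^2$. For each $U$, the letter $V$
denotes a minimizer in \eqref{eq:infconv}, or equivalently a maximizer in
\eqref{eq:Gamma}.

\subsection{The variance upper bound}

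Let $g=e^{i\theta P}$, where $P$ and $\theta\in[0,2\pi)$ are uniform and
independent of each other and of $U$. Baer and Haah \cite{BH} proved that
averaging over $g$ has norm at most $15/16$ in every nontrivial irreducible
representation of $SU(D)$. By the Peter--Weyl theorem and the symmetry of the
pair $(U,gU)$,
\begin{equation}\label{eq:poincare}
 \Var F\le16\,\E\bigl(F(gU)-F(U)\bigr)_+^2 .
\end{equation}

\begin{proposition}\label{prop:var}
One has $\Var d_Q(U)\le e^{C\sqrt n}\ell^2/Q$.
\end{proposition}

\begin{proof}
Use $gV$ as a competitor for $gU$ in \eqref{eq:infconv}. The bi-invariant term
does not change, and $d_\infty(gV)\le d_\infty(V)+Cn$. On $\cE$,
Proposition~\ref{prop:optimizer} therefore gives
\[
 F(gU)-F(U)\le Cn\bigl(d_\infty(V)+n\bigr)\le e^{C\sqrt n}\ell .
\]
Since $0\le F\le4D^4$, the complement of $\cE$ contributes $o(1)$ to
\eqref{eq:poincare}. Thus $\Var F\le e^{C\sqrt n}\ell^2$. Finally,
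\[
 \Var d_Q\le\E\bigl(\sqrt F-\sqrt{\E F}\bigr)^2\le\frac{\Var F}{\E F},
\]
and $\E F\ge Q$ by \eqref{eq:small-deficit}.
\end{proof}

\subsection{Anticoncentration}

Gradients and Laplacians below refer to the metric $d_1$ on $\PU(D)$. Squared
distance functions on a compact manifold are uniformly semiconcave, so $F$ is
semiconcave by \eqref{eq:infconv}. Hence $F$ is Lipschitz and twice
differentiable almost everywhere, and its distributional Laplacian is a measure
bounded above by its pointwise Laplacian \cite[Chapters~10 and~14]{Villani}.

\begin{lemma}\label{lem:laplace}
Almost everywhere, $\Delta F\le2QD^2$. Almost everywhere on $\cE$,
\[
 |\nabla F|\ge2Q,\qquad \Delta F\le e^{3\omega}QD\sqrt\ell .
\]
\end{lemma}

\begin{proof}
Let $\Theta$ attain the minimum in \eqref{eq:d1} for $W=V^*U$, with eigenvalues
$\theta_1\le\dots\le\theta_D$. It is traceless. Moreover $|\theta_j|<\pi$:
otherwise, shifting $\theta_j$ by $2\pi$ and then removing the trace would
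strictly decrease the norm. So the exponential map is a local diffeomorphism at
$i\Theta$. Let $\Theta(U')$ be the corresponding smooth traceless logarithm of
$[V^*U']$. The function
\[
 \Phi(U')=\beta d_\infty(V)^2+Q\|\Theta(U')\|_0^2
\]
touches $F$ from above at $U$. Where $F$ is twice differentiable, we thus have
$\nabla F=\nabla\Phi$ and $\Delta F\le\Delta\Phi$.

By the Gauss lemma, $|\nabla\Phi|=2Q\|\Theta\|_0$. On $\cE$ this is at least
$2Q$, by \eqref{eq:small-deficit}. Put $\psi(t)=(t/2)\cot(t/2)$. The Jacobi
equation for a bi-invariant metric shows that the Hessian of
$\frac12\|\Theta(\cdot)\|_0^2$ equals $1$ on the Cartan subspace and
$\psi(\theta_j-\theta_k)$ on the root plane $\{j,k\}$. Therefore
\[
 \Delta\Phi=2Q\Bigl(\sum_{j,k=1}^D\psi(\theta_j-\theta_k)-1\Bigr).
\]
The function $\psi$ is even, at most one, and decreasing on $[0,2\pi)$. This
proves the first bound.

On $\cE$, Propositions~\ref{prop:optimizer} and~\ref{prop:event}(b) give a
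positive integer $b\le e^{2\omega+C\sqrt n}\sqrt\ell$ such that
$|\theta_j-\theta_k|\ge2\pi(|j-k|-b)_+/D$ for all $j,k$. With
$\psi_l=\psi(2\pi l/D)$, it follows that
\[
 \sum_{j,k}\psi(\theta_j-\theta_k)
 \le(2b+1)D+2\sum_{l=1}^{D-1}(D-l-b)_+\psi_l .
\]
The sum $\sum_l(D-l)\psi_l$ vanishes, because its terms change sign under
$l\mapsto D-l$. Also $|\psi_l|\le CD/(D-l)$. The right side is therefore at
most $(2b+1)D+2b\sum_l|\psi_l|\le CbD\log D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
It remains to prove the second assertion in \eqref{eq:fluct}. Fix
$y\in\mathbb R$ and $w>0$, and put $\Psi(t)=\min\{w,(y+w-t)_+\}$. Test the
distributional Laplacian of $F$ against the nonnegative Lipschitz function
$\Psi(F)$. Lemma~\ref{lem:laplace} gives
\[
 \E\bigl[|\nabla F|^2\mathbf1_{\{y<F<y+w\}}\bigr]
 \le w\bigl(e^{3\omega}QD\sqrt\ell+2QD^2\,\Prob(\cE^c)\bigr).
\]
We have $|\nabla F|^2\ge4Q^2$ on $\cE$, and $D/Q\le e^{\omega/2}\ell^{-3/2}$ by
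\eqref{eq:ell}. Hence
\[
 \Prob\{y<F<y+w\}\le we^{4\omega}/\ell+\Prob(\cE^c).
\]
Since $d_Q\le2\sqrt Q$, an interval of length $e^{-5\omega}\ell/\sqrt Q$ for
$d_Q$ corresponds to an interval of length at most $4e^{-5\omega}\ell$ for $F$.
Its probability is $o(1)$. The statement on the standard deviation follows from
\eqref{eq:fluct}, Chebyshev's inequality and \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $Q=D^2$ we have $\ell=D^{2/3}e^{\omega/(3\sqrt3)}$, so
$\ell^2/\sqrt Q=a_D$. Theorem~\ref{thm:general} gives the deterministic bound,
the standard deviation, and $\E(x_\star D-d_Q)\le a_De^{C\sqrt n}$. The
function $d_Q$ is $\frac\pi2D$-Lipschitz for $\|\cdot\|_0$. So \eqref{eq:conc}
gives \eqref{eq:main-tail} for every $t$ that is at least twice this bound on
the mean.
\end{proof}

\section{Ball probabilities and further questions}\label{sec:rate}

Hiai and Petz \cite{HP} proved that the empirical eigenvalue measure of a Haar
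unitary satisfies a large-deviation principle at speed $D^2$, with good rate
function
\[
 \mathcal I(\nu)=-\iint\log|z-z'|\,d\nu(z)\,d\nu(z')
\]
on the probability measures on the circle. The right side of \eqref{eq:xs}
increases continuously from $0$ to $x_\star^2$. Thus $s$ is well defined, and
$I$ is continuous on $(0,x_\star)$.

\begin{lemma}\label{lem:equilibrium}
For $0<x<x_\star$, the minimum of $\mathcal I(\nu)$ subject to
$\int\vartheta\,d\nu\le x^2$ is $I(x)$.
\end{lemma}

\begin{proof}
For $u>0$ put $a_u=\sqrt{1-e^{-u}}$ and $\kappa_u=-\log a_u$. Let $\sigma_u$ be
the law of $e^{i\theta}$ when $\sin(\theta/2)$ has the arcsine distribution on
$[-a_u,a_u]$. The identity
\[
 |e^{i\theta}-e^{i\phi}|\,|e^{i\theta}-e^{-i\phi}|
 =4\,|\sin^2(\theta/2)-\sin^2(\phi/2)|
\]
and the classical potential of the arcsine law give
\begin{equation}\label{eq:potential}
 -\int\log|e^{i\theta}-z|\,d\sigma_u(z)=\kappa_u-g_u(\theta),\qquad
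 g_u(\theta)=\operatorname{arcosh}\max\Bigl\{1,\frac{|\sin(\theta/2)|}{a_u}\Bigr\}.
\end{equation}
For $0<\theta<\pi$ and $\gamma=\cos(\theta/2)$,
\[
 \frac d{d\theta}\int_0^\infty g_u(\theta)\,du
 =\frac12\int_0^{-2\log\gamma}\frac{\gamma\,du}{\sqrt{e^{-u}-\gamma^2}}
 =\frac\theta2 .
\]
Hence $\int_0^\infty g_u(\theta)\,du=\theta^2/4$ on $[-\pi,\pi]$.

By \eqref{eq:potential}, the mutual energy of $\sigma_u$ and $\sigma_v$ is
$\kappa_{\max\{u,v\}}$, so $\int g_v\,d\sigma_u=(\kappa_v-\kappa_u)_+$.
Integration by parts gives
\[
 \int\vartheta\,d\sigma_u=4\int_0^u(\kappa_v-\kappa_u)\,dv
 =2\int_0^u\frac{v\,dv}{e^v-1}.
\]
The measure $\nu_s=s^{-1}\int_0^s\sigma_u\,du$ therefore satisfies
\[
 \int\vartheta\,d\nu_s=x^2,\qquad
 \mathcal I(\nu_s)=\frac2{s^2}\int_0^su\kappa_u\,du=I(x).
\]
Its potential $p(\theta)=-\int\log|e^{i\theta}-z|\,d\nu_s(z)$ obeys
\[
 p(\theta)+\frac{\theta^2}{4s}
 =\frac1s\int_0^s\kappa_u\,du+\frac1s\int_s^\infty g_u(\theta)\,du .
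\]
The last term is nonnegative and vanishes on the support of $\nu_s$. The
logarithmic energy is nonnegative on signed measures of total mass zero. Thus,
for every $\nu$ of finite energy,
\[
 \mathcal I(\nu)-\mathcal I(\nu_s)\ge2\int p\,d(\nu-\nu_s)
 \ge\frac1{2s}\Bigl(x^2-\int\vartheta\,d\nu\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The event $\{d_Q(U)<x\sqrt Q\}$ contains $\{m_2(U)<x^2\}$ and increases with
$Q$. For $Q=Q_-$, Lemma~\ref{lem:infconv} and \eqref{eq:d1} show that it
implies $m_2(V^*U)<x^2$ for some $V\in\cB(2\sqrt{Q_-})$. Fix a small $\eta>0$.
By Proposition~\ref{prop:cover}, this ball has an $\eta$-net $\cN$ with
\[
 \log|\cN|\le\sqrt{Q_-}\,e^{\omega+C\sqrt n}=o(D^2),
\]
provided that $C_0$ is large enough. By \eqref{eq:HW} and Haar invariance, for
all $1\le Q\le Q_-$,
\[
 \Prob\{m_2(U)<x^2\}\le\Prob\{d_Q(U)<x\sqrt Q\}
 \le e^{o(D^2)}\,\Prob\{m_2(U)\le x^2+C\eta\}.
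\]
The function $\vartheta$ is continuous on the circle. Apply the Hiai--Petz
theorem, Lemma~\ref{lem:equilibrium} and the continuity of $I$, and then let
$\eta\downarrow0$.
\end{proof}

\subsection*{Further questions}

Three points are not settled here. First, our estimates for the second-order
term, the critical height and the infinite-cliff diameter leave a factor
$e^{O(\sqrt n)}$ undetermined. In particular, they do not describe
$d_Q/\sqrt Q$ inside the critical window. Second, we determine the power of $D$
in the standard deviation, but our two bounds for it differ by a factor
$e^{O(\omega)}$. Third, we do not identify a limit law. Formula
\eqref{eq:Gamma} expresses the deficit as a maximum of very many random
variables, so it is natural to ask whether an extreme-value law appears after
rescaling.

\end{document}
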